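\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{Strong stationary times for the $\Lambda$-Wright--Fisher process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time to equilibrium of the $\Lambda$-Wright--Fisher process with finitely many types and parent-independent mutation at rate $\theta$. Going beyond the diffusion case, we show that a strong stationary time exists whenever the $\Lambda$-coalescent comes down from infinity. One also exists under a weak lower bound on $\Lambda$ near zero, which covers all $\mathrm{Beta}(2-\alpha,\alpha)$-coalescents, $0<\alpha<2$. The tail of the fastest such time decays like $e^{-\theta t}$, and the main tool is a parabolic Harnack inequality. For every $\Lambda$ we determine the best bound on separation that is uniform in the number of types. Finally, the explosion time of the fixation line, proposed as a stationary time by Blancas, Gonz\'alez Casanova, Hummel and Palau, turns out to be neither stationary nor strong outside the Kingman case.
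\end{abstract}

\maketitle

\noindent\textbf{MSC2020 subject classifications:} 92D15, 60J90, 60J25, 60G40.

\section{Introduction}

Under recurrent mutation, a population gradually forgets its initial allele frequencies. One would like to name a random time at which this has happened completely, so that the frequencies are in exact equilibrium and carry no information on how long one has waited. We construct such times for populations in which a single family may replace a macroscopic fraction of the individuals.

Fix $d\in\N$, let $\Delta=\{x\in[0,1]^{d+1}:\sum_ix_i=1\}$, and denote its vertices by $e_1,\dots,e_{d+1}$. Fix a finite measure $\Lambda\ne0$ on $[0,1]$, a rate $\theta>0$, and $\nu\in\Delta$ with positive coordinates. The \emph{$\Lambda$-Wright--Fisher process with parent-independent mutation} is the Feller process $X$ on $\Delta$ with generator
\begin{align*}
\cL f(x)={}&\frac{\Lambda(\{0\})}2\sum_{i,j}x_i(\ind{\{i=j\}}-x_j)\partial_i\partial_jf(x)+\theta(\nu-x)\cdot\nabla f(x)\\
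&+\int_{(0,1]}\sum_ix_i\big[f((1-r)x+re_i)-f(x)\big]\frac{\Lambda(\dd r)}{r^2};
\end{align*}
see \cite{Birkner,Hummel}. The first term describes small families, the second mutation, and the third families that take over a fraction $r$ of the population. We write $X^x$ for the process started at $x$, $(P_t)$ for the semigroup and $\pi$ for the unique invariant law.

A \emph{stationary time} for $X^x$ is a finite stopping time $T$ with $X^x_T\sim\pi$. The filtration may be any right-continuous one in which $X^x$ is Markov with semigroup $(P_t)$. A stopping time $T$ is \emph{strong} if it is independent of $X_T^x$. The tail of a strong stationary time bounds the \emph{separation}
\[
\sep_x(t):=\min\{u\ge0:\ P_t(x,\cdot)\ge(1-u)\pi\},
\]
which in turn bounds the total variation distance to $\pi$.

For the diffusion, $\Lambda=\Lambda(\{0\})\delta_0$, convergence to equilibrium is well understood through lines of descent \cite{Tavare,EG}; see \cite{DR} for the Moran model. For general $\Lambda$ and two types, Cordero and V\'echambre \cite{CV} bound the Wasserstein and total variation distances. The work closest to ours is that of Blancas, Gonz\'alez Casanova, Hummel and Palau \cite{BGHP}. They add mutation to H\'enard's fixation line \cite{Henard} in the lookdown model \cite{DK}, and consider the explosion time $T_\infty(0)$ of the line started at $0$. This is the time at which the unmutated descendants of the initial population die out. Their Theorem~1(ii) states that $T_\infty(0)$ is stationary if the $\Lambda$-coalescent comes down from infinity, and strong in the diffusion case. Whether it is strong otherwise is left open in their Remark~2. We know of no earlier strong stationary time for a process with $\Lambda((0,1])>0$.

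In the $\Lambda$-coalescent \cite{Pitman,Sagitov}, any $k$ out of $n$ blocks merge at rate $\lambda_{n,k}=\int_{[0,1]}r^{k-2}(1-r)^{n-k}\Lambda(\dd r)$. Set
\[
\lambda_n=\sum_{k=2}^n\binom nk\lambda_{n,k},\qquad \gamma_n=\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k},\qquad a_n=\lambda_n+n\theta .
\]
Thus $\lambda_1=0$, $\lambda_2=\Lambda([0,1])$, and $a_n$ increases strictly. We use either Schweinsberg's condition \cite{Schweinsberg} for coming down from infinity,
\begin{equation}\tag{CDI}\label{cdi}
\sum_{n\ge2}1/\gamma_n<\infty,
\end{equation}
which is the hypothesis of \cite{BGHP}, or a condition on the small jumps,
\begin{equation}\tag{SJ}\label{sj}
\liminf_{r\downarrow0}\frac{\Lambda([0,r])}{r^2\log^p(1/r)}>0\quad\text{for some }p>5 .
\end{equation}

\begin{example}\label{ex}
(a) Let $\Lambda$ have a $\mathrm{Beta}(2-\alpha,\beta)$-distribution, with $\alpha<2$ and $\beta>0$. Then \eqref{cdi} holds iff $\alpha>1$, and \eqref{sj} holds iff $\alpha>0$. In particular, \eqref{sj} covers the Bolthausen--Sznitman coalescent and many coalescents with dust.

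(b) The measure $\sum_j9^jr_j\delta_{r_j}$ with $r_j=e^{-3^j}$ satisfies \eqref{cdi} but not \eqref{sj}.
\end{example}

Our main result is the following.

\begin{theorem}[Strong stationary time]\label{thm:main}
Assume \eqref{cdi} or \eqref{sj}.
\begin{enumerate}
\item[(i)] For all $0<s<t$ there is $C<\infty$ such that $P_s(x,\cdot)\le C\,P_t(y,\cdot)$ for all $x,y\in\Delta$.
\item[(ii)] For every $x\in\Delta$, the process $X^x$ has a strong stationary time $T^x$ with $\P(T^x>t)=\sep_x(t)$. It is stochastically smallest among all strong stationary times. There is $C<\infty$, independent of $x$, such that
\[
\max_i\Big(1-\frac{x_i}{\nu_i}\Big)\,e^{-\theta t}\le\P(T^x>t)\le Ce^{-\theta t},\qquad t\ge0.
\]
\end{enumerate}
\end{theorem}

The constants depend on the number of types. The best bound that does not is explicit. Let $E_1,E_2,\dots$ be independent standard exponential variables, and put
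\[
S_n=\sum_{k=1}^n\frac{E_k}{a_k},\qquad S=\lim_{n\to\infty}S_n\in(0,\infty].
\]
The rates $a_k$ are the nonzero eigenvalues of $-\cL$ on polynomials \cite{Griffiths}.

\begin{theorem}[Optimal bound for any number of types]\label{thm:explicit}
Let $\Lambda$ be arbitrary.
\begin{enumerate}
\item[(i)] For all $x$ and $t$, $\sep_x(t)\le\P(S>t)$. If $\sum_{n\ge2}1/\lambda_n<\infty$, then $X^x$ has a strong stationary time with the law of $S$.
\item[(ii)] If $x$ is a vertex, then $\sep_x(t)\ge\P(S_d>t)$, and every stationary time for $X^x$, strong or not, has mean at least $\E[S_d]$.
\end{enumerate}
\end{theorem}

For the $\mathrm{Beta}(2-\alpha,\alpha)$-coalescent with $1<\alpha<2$, the formula for $\lambda_n$ in \cite{Henard} gives a strong stationary time with mean
\[
\E[S]=\frac1\theta+\sum_{n\ge2}\Big(n\theta+\frac{\Gamma(n+\alpha-1)}{\Gamma(\alpha+1)\Gamma(n-1)}\Big)^{-1}.
\]
Summability of $1/\lambda_n$ is strictly stronger than \eqref{cdi}, as $\Lambda(\dd r)=\log(1/r)\dd r$ shows. With infinitely many alleles it is the exact condition.

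\begin{corollary}[Infinitely many alleles]\label{cor}
Consider the $\Lambda$-Fleming--Viot process on $[0,1]$ with mutation at rate $\theta$ to a nonatomic law $\nu$, started at a measure $x$ singular to $\nu$. Then $\sep_x(t)=\P(S>t)$. A strong stationary time exists iff $\sum_{n\ge2}1/\lambda_n<\infty$, and the fastest one then has the law of $S$.
\end{corollary}

Next we return to the fixation line.

\begin{theorem}[Explosion time of the fixation line]\label{thm:line}
Assume \eqref{cdi} and let $x\in\Delta$. If $\Lambda((0,1])=0$, then $T_\infty(0)$ is a strong stationary time for $X^x$. If $\Lambda((0,1])>0$, then it is neither stationary nor strong. In the latter case, for $d$ large enough, no stationary time from a vertex even has the law of $T_\infty(0)$.
\end{theorem}

This answers the question in \cite[Remark~2]{BGHP}. It also shows that the stationarity claim of \cite[Theorem~1(ii)]{BGHP} has to be restricted to the diffusion; their results on fixation times are not affected. The proof of their Lemma~7 treats $t+T_\infty(0)$ as the explosion time of a fixation line started at time $t$, and these times differ. The phenomenon is the known bias of forward coupling, as opposed to coupling from the past \cite{PW}.

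Finally, Theorem~\ref{thm:main} does need a hypothesis, and the power $r^2$ in \eqref{sj} is the right one.

\begin{proposition}[Too few small jumps]\label{prop}
\leavevmode
\begin{enumerate}
\item[(a)] The conclusion of Theorem~\ref{thm:main}(i) implies $\lambda_n/\log n\to\infty$. In particular, it fails if $\Lambda([0,r])=O(r^2)$.
\item[(b)] Suppose that $\int_{[0,1]}r^{-2-\kappa}\Lambda(\dd r)<\infty$ for some $\kappa\in(0,1]$, and that $\theta\kappa>R:=\int r^{-2}\Lambda(\dd r)$. Then $X^x$ has no strong stationary time for any $x\ne\nu$.
\end{enumerate}
\end{proposition}

In Example~\ref{ex}(a), the Harnack inequality of Theorem~\ref{thm:main}(i) therefore holds exactly when $\alpha>0$. For general $\Lambda$ and fixed $d$ we do not obtain a necessary and sufficient condition. For instance, the case $\Lambda([0,r])\asymp r^2\log^p(1/r)$ with $0<p\le5$ remains open.

Section~\ref{sec:dual} sets up the genealogy and a criterion for strong stationary times. Theorems~\ref{thm:explicit}, \ref{thm:main} and~\ref{thm:line} are proved in Sections~\ref{sec:count}, \ref{sec:harnack} and~\ref{sec:line}, in this order. The constants $c,C\in(0,\infty)$ may change from line to line and may depend on $d,\Lambda,\theta,\nu$.

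\section{Genealogical construction and dual process}\label{sec:dual}

\subsection{Dual process}
The material of this subsection is standard, and it is valid for every $\nu\in\Delta$. Run a $\Lambda$-coalescent on $\N$. Put marks on each block at rate $\theta$, and give the marks independent labels with law $\nu$. Given $x\in\Delta$ and a horizon $t\in[0,\infty]$, assign types as follows. An individual whose ancestral line meets a mark by time $t$ takes the label of the first such mark. The others take the type of their block at time $t$, the blocks being typed independently with law $x$.

Let $N^n_t$ be the number of blocks at time $t$ that are \emph{active}, in the sense that they contain one of the individuals $1,\dots,n$ who has not yet met a mark. This is the block count of the coalescent with freeze \cite{Mohle,DGP}. It jumps from $m$ to $m-k+1$ at rate $\binom mk\lambda_{m,k}$, and additionally to $m-1$ at rate $m\theta$. Let $\tau_n$ be its hitting time of $0$. Both $N^n_t$ and $\tau_n$ increase with $n$, and we call the limits $N_t$ and $\tau$.

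For $\bn\in\N_0^{d+1}$ with $n=|\bn|=\sum_in_i$, let $b_\bn(x)=\binom n\bn\prod_ix_i^{n_i}$. Expanding the generator gives
\begin{equation}\label{eq:gen}
\cL b_\bn=-a_nb_\bn+n\theta\sum_{i:n_i\ge1}\nu_ib_{\bn-e_i}+\sum_{k=2}^n\binom nk\lambda_{n,k}\sum_{i:n_i\ge k}\frac{n_i-k+1}{n-k+1}\,b_{\bn-(k-1)e_i}.
\end{equation}
Conditioning on the first event in the genealogy leads to the same linear system. This is the moment duality (cf.\ \cite[Theorem~3]{BGHP}):
\begin{equation}\label{eq:dual}
P_tb_\bn(x)=\P(\text{the individuals $1,\dots,n$ have type counts }\bn).
\end{equation}
The horizon $t=\infty$ gives $\pi b_\bn$. Two consequences are
\begin{equation}\label{eq:easy}
|P_tb_\bn(x)-\pi b_\bn|\le\P(\tau_n>t)\le ne^{-\theta t},\qquad P_tb_\bn(x)\ge e^{-\lambda_nt}\,b_\bn\big(\nu+e^{-\theta t}(x-\nu)\big).
\end{equation}
The second follows by restricting to the event that the lines of $1,\dots,n$ do not merge by time $t$.

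For continuous $f$, the Bernstein polynomials $\sum_{|\bn|=n}f(\bn/n)b_\bn$ converge uniformly to $f$. Hence an inequality between finite measures on $\Delta$ need only be checked on the functions $b_\bn$.

\subsection{A criterion for strong stationary times}
The next lemma is due to Aldous and Diaconis \cite{AD} for finite chains, and to Fill \cite{Fill} for chains in continuous time. We include a proof that works for any Feller process on a compact metric space.

\begin{lemma}\label{lem:sst}
Let $G$ be the distribution function of a law on $[0,\infty)$. Then $X^x$ has a strong stationary time with distribution function $G$ iff $P_t(x,\cdot)\ge G(t)\pi$ for all $t\ge0$.
\end{lemma}

\begin{proof}
If $T$ is such a time, the strong Markov property gives
\begin{equation}\label{eq:sst}
\E[f(X^x_t);T\le t]=G(t)\,\pi f
\end{equation}
for continuous $f$, and the inequality follows.

Conversely, fix $h>0$, let $G(-h)=0$, and set $\mu_k=P_{kh}(x,\cdot)-G((k-1)h)\pi$. By assumption, $\mu_k\ge(G(kh)-G((k-1)h))\pi$. If we have not stopped earlier, we stop at time $kh$ with probability
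\[
\big(G(kh)-G((k-1)h)\big)\frac{\dd\pi}{\dd\mu_k}(X^x_{kh}),
\]
read as $0$ if the first factor vanishes. Call the resulting time $T_h$. By induction, $\P(T_h\ge kh,X^x_{kh}\in\cdot)=\mu_k$. So $T_h$ satisfies \eqref{eq:sst} with $G(h\lfloor t/h\rfloor)$ in place of $G(t)$.

The pairs $(T_h,X^x)$ are tight as $h\downarrow0$. Let $(T,X^x)$ be a weak limit point. Since $X^x$ has no fixed jump times, \eqref{eq:sst} holds at continuity points $t$ of $G$. For the same reason, the identities
\[
\E\big[\ind{\{T_h\le s\}}F(X^x_{t_1},\dots,X^x_{t_m})\big(f(X^x_{t+u})-P_uf(X^x_t)\big)\big]=0
\]
pass to the limit, where $s,t_1,\dots,t_m\le t$, $G$ is continuous at $s$, and $F,f$ are continuous. Thus $X^x$ is Markov in the filtration generated by $X^x$ and $(\ind{\{T\le t\}})_{t\ge0}$. By the Feller property, it stays so in the right-continuous version.

The Markov property and \eqref{eq:sst} now give $\E[f(X^x_t);s<T\le t]=(G(t)-G(s))\pi f$ for continuity points $s<t$. Rounding $T$ up to a grid of continuity points therefore yields a strong stationary time. Refining the grid and using right-continuity of paths, so does $T$ itself.
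\end{proof}

The function $\sep_x$ is nonincreasing because $\pi$ is invariant. It is right-continuous because $t\mapsto P_t(x,\cdot)$ is weakly continuous. By Lemma~\ref{lem:sst}, a strong stationary time exists iff $\sep_x(t)\to0$, and then the fastest one has tail $\sep_x$.

\section{Line-counting process and proof of Theorem~\ref{thm:explicit}}\label{sec:count}

\subsection{Holding times}
For the diffusion, \cite[Lemma~8]{BGHP} uses that holding times are independent of the events that determine the types. For general $\Lambda$ this fails, since the events decide which states are skipped. A one-sided comparison survives, however.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(i) Let the \emph{record} be the list of successive mergers and labelled marks among the active blocks of $1,\dots,n$, without their times. It determines the types for the horizon $\infty$, and these are also the types for the horizon $t$ on $\{\tau_n\le t\}$. Given the record, $\tau_n$ is a sum of independent exponential variables with rates $a_k$, one for each state $k\ge1$ visited by $N^n$. Hence $\P(\tau_n\le t\mid\text{record})\ge\P(S\le t)$, and \eqref{eq:dual} gives
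\begin{equation}\label{eq:minor}
P_tb_\bn(x)\ge\P(S\le t)\,\pi b_\bn .
\end{equation}
This is the bound on $\sep_x$. If $\sum1/\lambda_n<\infty$, then $S<\infty$ a.s., and Lemma~\ref{lem:sst} applies.

(ii) Say $x=e_{d+1}$, and let $f(y)=y_1\cdots y_d$. The individuals $1,\dots,d$ receive the types $1,\dots,d$ iff no active blocks merge, the labels are the right ones, and $\tau_d\le t$. Every such record visits all the states $d,\dots,1$. Therefore
\begin{equation}\label{eq:vertex}
P_tf(x)=\P(S_d\le t)\,\pi f,\qquad \pi f>0,
\end{equation}
so $\sep_x(t)\ge\P(S_d>t)$.

By \eqref{eq:easy}, $g=\int_0^\infty(P_tf-\pi f)\dd t$ is a polynomial with $\cL g=\pi f-f$ and $\pi g=0$. By \eqref{eq:vertex}, $g(x)=-\E[S_d]\,\pi f$. If $T$ is a stationary time with finite mean, Dynkin's formula yields
\[
0=\E[g(X^x_T)]=g(x)+\E\int_0^T\big(\pi f-f(X^x_s)\big)\dd s\le\big(\E[T]-\E[S_d]\big)\pi f.\qedhere
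\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Projecting on a finite Borel partition of $[0,1]$ gives a process with finitely many types, and \eqref{eq:minor} does not use positivity of $\nu$. So $P_t(x,\cdot)\ge\P(S\le t)\pi$ on the algebra generated by these projections, and hence on all Borel sets. Next, partition $[0,1]$ into $d$ sets of positive $\nu$-measure and a $\nu$-null set that carries $x$. Then \eqref{eq:vertex} gives $\sep_x(t)\ge\P(S_d>t)$, and we let $d\to\infty$.

Finally, $S$ is a.s.\ finite if $\sum1/a_n<\infty$, and a.s.\ infinite otherwise. If $\sum1/a_n<\infty$, then $n/a_n\to0$ by monotonicity, so that $\lambda_n\sim a_n$ and $\sum1/\lambda_n<\infty$. Lemma~\ref{lem:sst} completes the proof.
\end{proof}

\subsection{Coming down from infinity}
Under \eqref{cdi} alone, $S$ may be infinite. We then need to know that a slow descent is very unlikely. Put
\[
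m_j=2^{2^j},\qquad g_j=\frac{\gamma_{m_j}}{m_j},\qquad\delta_j=\frac{4\log m_j}{g_j},\qquad\varepsilon_j=\exp\Big(-\frac{4\log^2m_j}{\lambda_2\delta_j}\Big).
\]

\begin{lemma}\label{lem:descent}
Assume \eqref{cdi}. Then $\sum_j\delta_j<\infty$, and $\P(N^n_{\delta_j}>m_j)\le\varepsilon_j$ for all $n\le m_{j+1}$.
\end{lemma}

\begin{proof}
We have
\[
\frac{\gamma_n}n=\frac{n-1}2\Lambda(\{0\})+\int_{(0,1]}\Big(r-\frac{1-(1-r)^n}n\Big)\frac{\Lambda(\dd r)}{r^2},
\]
which is nondecreasing in $n$. Hence $\sum_{m_{j-1}<n\le m_j}1/\gamma_n\ge c\log m_j/g_j$, which gives the first claim.

Let $q=g_j/\lambda_2$. We use $(1-u)^q\le1-qu+q^2u^2/2$ for $u\in[0,1]$, and $\sum_kk(k-1)\binom nk\lambda_{n,k}=n(n-1)\lambda_2$. For $n\ge m_j$, the generator of the line-counting process applied to $n\mapsto n^q$ is then at most
\[
n^q\sum_{k=2}^n\binom nk\lambda_{n,k}\Big(-q\frac{k-1}n+\frac{q^2(k-1)^2}{2n^2}\Big)\le n^q\Big(-qg_j+\frac{q^2\lambda_2}2\Big)=-\frac{g_j^2}{2\lambda_2}n^q .
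\]
So $e^{g_j^2t/(2\lambda_2)}(N^n_t)^q$, stopped when $N^n\le m_j$, is a supermartingale. Since $m_{j+1}=m_j^2$, Markov's inequality gives
\[
\P(N^n_{\delta_j}>m_j)\le m_j^q\,e^{-g_j^2\delta_j/(2\lambda_2)}=e^{-g_j\log m_j/\lambda_2}=\varepsilon_j.\qedhere
\]
\end{proof}

By the lemma, $N^n$ is at most $m_j$ at time $\sum_{k\ge j}\delta_k$, except with probability at most $\sum_{k\ge j}\varepsilon_k$, uniformly in $n$. Both sums tend to $0$ as $j\to\infty$. Hence $N_t<\infty$ a.s.\ for $t>0$. By the Markov property, the time that $N$ spends above $m_j$ has an exponential moment of any prescribed order once $j$ is large. Adding finitely many holding times, we obtain
\begin{equation}\label{eq:expmom}
\E[e^{u\tau'}]<\infty\quad\text{for }u<a_3,\qquad\text{where }\tau'=\int_0^\infty\ind{\{N_t\ge3\}}\dd t .
\end{equation}

\section{Harnack inequality and proof of Theorem~\ref{thm:main}}\label{sec:harnack}

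In Sections~\ref{sec:lower}--\ref{sec:sj} we fix $0<s<t$, put $t_0=t-s$, and let constants depend on $s$ and $t_0$.

\subsection{A lower bound on sampling probabilities}\label{sec:lower}
Both \eqref{cdi} and \eqref{sj} imply that $0$ lies in the support of $\Lambda$. For \eqref{cdi}, note that otherwise $\gamma_n=O(n)$.

\begin{lemma}\label{lem:lower}
If $0$ lies in the support of $\Lambda$, then $P_ub_\bn(x)\ge\exp(-C\log^2(|\bn|+1))$ for all $x$, all $\bn$ and all $u\ge t_0$.
\end{lemma}

\begin{proof}
Let $\ell_n(u)=\inf_x\min_{|\bn|=n}P_ub_\bn(x)$. It is nondecreasing in $u$, and positive for $u>0$ by \eqref{eq:easy}. Write $K=d+1$.

Suppose first that $\Lambda([r_1,r_2])>0$ for some $0<r_1<r_2\le1/(2K)$. For $n\ge n_0$ and $r\in[r_1,r_2]$, a $\mathrm{Bin}(n,r)$ variable lies in $[r_1n/2+1,n/K]$ with probability at least $1/2$. So some $k$ in this interval has $\binom nk\lambda_{n,k}\ge c/n$. Every $\bn$ with $|\bn|=n$ has a coordinate $n_i\ge k$. Keeping only the corresponding term of \eqref{eq:gen}, we get
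\[
\ell_n(u+h)\ge\frac c{n^2}\int_0^he^{-a_nv}\,\ell_{n-k+1}(u+h-v)\dd v.
\]
Take $h=t_0/n^2$. As $a_n\le Cn^2$, this yields $\ell_n(u+t_0/n^2)\ge cn^{-4}\ell_{n'}(u)$ with $n'=n-k+1\le(1-r_1/2)n$. After $O(\log n)$ such steps the sample size is below $n_0$. The time used is at most $t_0\sum_{n\ge2}n^{-2}<3t_0/4$, and $\min_{n<n_0}\ell_n(t_0/4)>0$. The claim follows.

Otherwise $\Lambda((0,1/(2K)))=0$ and $\Lambda(\{0\})>0$, so $a_n\le\Lambda(\{0\})\binom n2+Cn$. Integrate \eqref{eq:gen} against $\pi$ and keep the terms with $k=2$. For large $n$,
\[
\min_{|\bn|=n}\pi b_\bn\ge\frac{\Lambda(\{0\})\binom n2}{a_n}\,\frac{n-K}{n-1}\min_{|\bn|=n-1}\pi b_\bn\ge\Big(1-\frac Cn\Big)\min_{|\bn|=n-1}\pi b_\bn .
\]
Hence $\pi b_\bn\ge cn^{-C}$. Here $S<\infty$ a.s.\ and $\P(S\le t_0)>0$, so \eqref{eq:minor} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}-(i) under \eqref{cdi}}
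Let $H(m,u)$ be the smallest constant such that
\[
P_ub_\bn(x)\le H(m,u)\,P_{u+t_0}b_\bn(y)\qquad\text{for all }x,y\in\Delta\text{ and }|\bn|\le m.
\]
It is finite by Lemma~\ref{lem:lower}. The inequality extends to the cone $\mathcal C_m$ of nonnegative combinations of the $b_\bn$ with $|\bn|\le m$. By \eqref{eq:gen} the semigroup preserves $\mathcal C_m$, so $H(m,u)$ is nonincreasing in $u$.

Let $n=|\bn|\le m_{j+1}$. Split the probability in \eqref{eq:dual}, with horizon $\delta_j$, according to whether $N^n_{\delta_j}\le m_j$ or not. This gives $P_{\delta_j}b_\bn=f_1+f_2$. Conditioning on the marked genealogy shows that $f_1\in\mathcal C_{m_j}$, and $0\le f_2\le\varepsilon_j$ by Lemma~\ref{lem:descent}. By Lemma~\ref{lem:lower},
\[
P_{u+\delta_j}b_\bn(x)\le H(m_j,u)P_{u+t_0}f_1(y)+\varepsilon_j\le\big(H(m_j,u)+\varepsilon_je^{C\log^2m_j}\big)P_{u+\delta_j+t_0}b_\bn(y).
\]
Thus $H(m_{j+1},u+\delta_j)\le H(m_j,u)+\varepsilon_je^{C\log^2m_j}$. The last terms are summable, because $\delta_j\to0$. Choose $j_0$ with $\sum_{j\ge j_0}\delta_j\le s$. Then
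\[
\sup_mH(m,s)\le H(m_{j_0},0)+\sum_{j\ge j_0}\varepsilon_je^{C\log^2m_j}<\infty,
\]
which is the assertion.\qed

\subsection{Proof of Theorem~\ref{thm:main}-(i) under \eqref{sj}}\label{sec:sj}
We may assume $\Lambda(\{0\})=0$, since otherwise \eqref{cdi} holds. The number of ancestors may now stay infinite, and we use the smoothing effect of small jumps instead. Let $\|\cdot\|$ be the maximum norm, let $B(y,\epsilon)$ be the corresponding closed ball, and put $D_\eta=\{x\in\Delta:\min_ix_i\ge\eta\}$. We first show that the process leaves the boundary quickly.

\begin{lemma}\label{lem:interior}
There is $c_0\in(0,1)$ such that $P_\delta(x,D_{c_0\delta})\ge c_0$ for all $x\in\Delta$ and $\delta\in(0,1]$.
\end{lemma}

\begin{proof}
Let $W(x)=\prod_i(x_i+\delta)^2$ and $Q(x)=\prod_ix_i/(x_i+\delta)$, so that $Q\sqrt W=\prod_ix_i$. By \eqref{eq:easy}, $P_\delta(Q\sqrt W)\ge c\sqrt W$. For $\bn\in\{0,1,2\}^{d+1}$, \eqref{eq:gen} gives $\cL b_\bn\le C\sum_{i:n_i\ge1}b_{\bn-e_i}$. Expanding $W$ in monomials, we find $\cL W\le(C/\delta)W$, and so $P_\delta W\le CW$. The Cauchy--Schwarz inequality now gives $P_\delta(Q^2)\ge c$. Since $Q\le1$ on $\Delta$ and $Q\le c_0$ outside $D_{c_0\delta}$, we have $P_\delta(x,D_{c_0\delta})\ge c-c_0^2$. Take $c_0$ small.
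\end{proof}

Let $\varphi(0)=0$ and $\varphi(z)=\log^{1-p}(1/z)$ on $(0,z_0]$, and continue $\varphi$ to $[0,1]$ along its tangent at $z_0$. On $(0,z_0]$,
\[
\varphi''(z)=-(p-1)z^{-2}\log^{-p}(1/z)\big(1-p/\log(1/z)\big).
\]
For $z_0$ small, $\varphi$ is thus increasing and concave, and $|\varphi''|$ is nonincreasing on $(0,z_0]$. By \eqref{sj} we may also assume that
\begin{equation}\label{eq:phi}
|\varphi''(z)|\,\Lambda((0,z/2])\ge c,\qquad 0<z\le z_0 .
\end{equation}

\begin{lemma}\label{lem:modulus}
For $\eta\in(0,1)$, $y,y'\in D_\eta$ and continuous $f:\Delta\to[0,1]$,
\[
P_\eta f(y)-P_\eta f(y')\le C\eta^{-2}\varphi(\|y-y'\|).
\]
\end{lemma}

The proof couples two copies of the process by exchanging the parental types in small jumps. This is in the spirit of the couplings in \cite{LuoWang,LiWang}. We phrase it as a maximum principle with doubled variables, following \cite{IL}.

\begin{proof}
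We may take $f$ to be a polynomial. Then $P_uf$ is a polynomial, depends smoothly on $u$, and satisfies $\partial_uP_uf=\cL P_uf$. We can pass from $y$ to $y'$ within $D_\eta$ by at most $d$ transfers of mass between two types, each of size at most $\|y-y'\|$. So it suffices to treat $y'=y-z(e_i-e_j)$ with $z\ge0$ and $i\ne j$.

For a pair $(x,z)$ write $x'=x-z(e_i-e_j)$, and let $\mathcal D=\{(x,z):z\ge0,\ x,x'\in\Delta\}$. On $[0,\eta]\times\mathcal D$ define
\[
w=P_uf(x)-P_uf(x'),\qquad\Phi=1-\frac u\eta+A\varphi(z)+4\psi(x),\qquad\psi(x)=\sum_k\Big(\frac{x_k}{y_k}-1\Big)^2,
\]
where $A=C_1\eta^{-2}$ and $C_1$ is large. We claim that $w\le\Phi$. Evaluating at $u=\eta$ and $x=y$ then proves the lemma.

Suppose that $w-\Phi$ has a positive maximum, attained at $(u,x,z)$. Since $w\le1$, and $w=0$ for $z=0$, we have $u>0$, $z>0$, $\psi(x)<1/4$ and $A\varphi(z)<1$. Hence $|x_k-y_k|\le y_k/2$ for all $k$. As $\varphi(z)\ge z\varphi(1)$, we also have $z\le\min(z_0,\eta/4)$ if $C_1$ is large.

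For $r\in(0,1]$ let $\xi=(\eta/4)\ind{\{r\le z/2\}}$. Move $x$ to $(1-r)x+re_k$ and $x'$ to $(1-r)x'+re_{k'}$, where $(k,k')$ has the following law:
\[
\begin{array}{c|ccccc}
(k,k')&(k,k),\ k\ne i,j&(i,i)&(j,j)&(i,j)&(j,i)\\\hline
\text{probability}&x_k&x_i-z-\xi&x_j-\xi&z+\xi&\xi\\
\text{new value of }z&(1-r)z&(1-r)z&(1-r)z&(1-r)z+r&(1-r)z-r
\end{array}
\]
The probabilities are nonnegative, and the marginals are $x$ and $x'$. The new pair lies in $\mathcal D$, and the new value of $z$ has mean $z$. In the last column, which occurs only if $r\le z/2$, the value of $z$ decreases by at least $r$. By concavity and Taylor's formula, the mean increment of $\varphi(z)$ is therefore at most $-\frac12\xi r^2|\varphi''(z)|$.

At the maximum point, the mean increment of $w$ is at most that of $\Phi$. Integrate this inequality against $r^{-2}\Lambda(\dd r)$. The mutation flow, applied to both $x$ and $x'$, also preserves $\mathcal D$, and it decreases $z$. Along it, the derivative of $w$ is at most that of $\Phi$. Adding the two inequalities and using \eqref{eq:phi}, we obtain
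\[
\partial_uw=\cL P_uf(x)-\cL P_uf(x')\le4\cL\psi(x)-cA\eta .
\]
Moreover,
\[
\cL\psi(x)=\sum_k\frac{\lambda_2x_k(1-x_k)+2\theta(\nu_k-x_k)(x_k-y_k)}{y_k^2}\le\frac C\eta .
\]
On the other hand, $u>0$ gives $\partial_uw\ge\partial_u\Phi=-1/\eta$. Hence $cC_1\le4C+1$, which is false for large $C_1$.
\end{proof}

We combine the last three lemmas. Let $y\in\Delta$, let $\epsilon$ be small, and put $n=\lceil\epsilon^{-3}\rceil$. Choose $\bn$ with $|\bn|=n$ and $\|\bn/n-y\|\le1/n$. By Hoeffding's inequality, $b_\bn\le e^{-n\epsilon^2/2}$ outside $B(y,\epsilon)$. Lemma~\ref{lem:lower} thus gives
\begin{equation}\label{eq:ball}
P_u(x',B(y,\epsilon))\ge e^{-C\log^2(1/\epsilon)},\qquad x'\in\Delta,\ u\ge t_0 .
\end{equation}

For $\delta\in(0,1]$ put $\eta=c_0\delta/2$ and $\epsilon=\exp(-C_2\delta^{-2/(p-1)})$. Take $C_2$ so large that, for all such $\delta$, \eqref{eq:ball} applies, $\epsilon\le\eta$, and the bound of Lemma~\ref{lem:modulus} is at most $1/2$ at distance $\epsilon$. Let $f\ge0$ be continuous and $y\in D_{2\eta}$. Then $P_\eta f(y)\le P_\eta f(y')+\frac12\|f\|_\infty$ for all $y'\in B(y,\epsilon)$. Averaging over this ball with respect to $P_u(x',\dd y')$ gives
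\[
P_\eta f(y)\le e^{C\delta^{-\chi}}P_{u+\eta}f(x')+\tfrac12\|f\|_\infty,\qquad\chi:=\frac4{p-1}<1 .
\]
By Lemma~\ref{lem:interior}, for all $x'\in\Delta$ and $u\ge t_0$,
\begin{equation}\label{eq:weak}
\|P_{\delta+\eta}f\|_\infty\le e^{C\delta^{-\chi}}P_{u+\eta}f(x')+(1-c_0/2)\|f\|_\infty .
\end{equation}

It remains to remove the last term, by an iteration of the kind common in proofs of Harnack inequalities (e.g.\ \cite{BL}). Choose $\rho\in(1,1/\chi)$, and put $h_j=h_1j^{-\rho}$ and $s_j=(1+c_0/2)\sum_{k\ge j}h_k$. Take $h_1\le1$ so small that $s_1\le s$. Apply \eqref{eq:weak} to $P_{s_{j+1}}f$, with $\delta=h_j$ and $u=t_0+s_1-s_{j+1}-\eta\ge t_0$. This gives
\[
\|P_{s_j}f\|_\infty\le e^{Cj^{\rho\chi}}P_{s_1+t_0}f(x')+(1-c_0/2)\|P_{s_{j+1}}f\|_\infty .
\]
Since $\|P_{s_j}f\|_\infty\le\|f\|_\infty$, iteration yields
\[
\|P_{s_1}f\|_\infty\le\sum_{j\ge1}(1-c_0/2)^{j-1}e^{Cj^{\rho\chi}}\;P_{s_1+t_0}f(x').
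\]
The series converges because $\rho\chi<1$. Replacing $f$ by $P_{s-s_1}f$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}-(ii)}
Integrating (i) against $\pi(\dd y)$ gives $P_1(x,\cdot)\le C\pi$ for all $x$. So $P_1$ has a bounded kernel with respect to $\pi$ and is compact on $L^2(\pi)$. Let $\omega(t)\le1$ be the norm of $P_t$ on the functions in $L^2(\pi)$ with mean zero.

Let $\Pi_n$ be the orthogonal projection onto the polynomials of degree at most $n$. By compactness we can fix $n$ with $\|(\mathrm{Id}-\Pi_n)P_1\|\le e^{-\theta}/2$. The range of $\Pi_n$ is finite-dimensional and contains the constants. By \eqref{eq:easy}, $P_t$ has norm at most $Ce^{-\theta t}$ on its mean-zero elements. Writing $P_{t+1}=P_t\Pi_nP_1+P_t(\mathrm{Id}-\Pi_n)P_1$, we get
\[
\omega(t+1)\le Ce^{-\theta t}+\tfrac12e^{-\theta}\omega(t),
\]
and hence $\omega(t)\le Ce^{-\theta t}$.

For bounded $f\ge0$ we have $0\le P_1f\le C\pi f$. Therefore
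\[
|P_{t+2}f(x)-\pi f|\le C\|P_t(P_1f-\pi f)\|_{L^2(\pi)}\le Ce^{-\theta t}\,\pi f .
\]
Thus $\sep_x(t)\le Ce^{-\theta t}$, and Lemma~\ref{lem:sst} provides $T^x$. The lower bound follows from
\[
\nu_i+e^{-\theta t}(x_i-\nu_i)=\int y_i\,P_t(x,\dd y)\ge(1-\sep_x(t))\nu_i .
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Proposition~\ref{prop}}
(a) Fix $s>0$. As above, $P_s(x,\cdot)\le C\pi$ for all $x$. For large $n$, at least $cn^d$ vectors $\bn$ with $|\bn|=n$ satisfy $\bn/n=\nu+e^{-\theta s}(x-\nu)$ for some $x\in\Delta$. For each of them, \eqref{eq:easy} and Stirling's formula give
\[
C\pi b_\bn\ge e^{-\lambda_ns}b_\bn(\bn/n)\ge ce^{-\lambda_ns}n^{-d/2}.
\]
Since $\sum_{|\bn|=n}b_\bn=1$, we get $\liminf\lambda_n/\log n\ge d/(2s)$, and $s$ was arbitrary. If $\Lambda([0,r])=O(r^2)$, then $\lambda_n\le\int\min(n^2,r^{-2})\Lambda(\dd r)=O(\log n)$.

(b) The process follows the mutation flow between reproduction events, which occur at rate $R$. If there is no event during a time $\theta^{-1}\log(1/\epsilon)$, it ends in $B(\nu,\epsilon)$. Hence $\pi(B(\nu,\epsilon))\ge\epsilon^{R/\theta}$.

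Fix $t$ and $x\ne\nu$, and let $\epsilon'=\epsilon e^{\theta t}<\|x-\nu\|$. The event $X^x_t\in B(\nu,\epsilon)$ requires a jump before time $t$ that lands in $B(\nu,\epsilon')$. A jump of size $r$ from $y$ towards $e_i$ lands there only if $(1-r)(\nu_i-y_i)$ is within $\epsilon'$ of $r(1-\nu_i)$. Between events, the former quantity decays exponentially at rate $\theta$. So in each interval between events, the condition holds for a time at most $C\min(1,\epsilon/r)\le C(\epsilon/r)^\kappa$, where $C$ depends on $t$. The mean number of intervals is $1+Rt$. Integrating against $r^{-2}\Lambda(\dd r)$ bounds the expected number of such jumps, and gives $P_t(x,B(\nu,\epsilon))\le C\epsilon^\kappa$. As $\kappa>R/\theta$, letting $\epsilon\downarrow0$ shows that $\sep_x(t)=1$ for every $t$.\qed

\section{Fixation line and proof of Theorem~\ref{thm:line}}\label{sec:line}

Assume \eqref{cdi}, and write $T=T_\infty(0)$ and $X=X^x$. Split every type into an old and a new copy. The initial population is old, and mutations produce new types. The result is a $\Lambda$-Wright--Fisher process with $2(d+1)$ types, which projects onto $X$. Let $Z_t$ be the total frequency of the old types. The state $Z=0$ is absorbing, and $T$ is its hitting time (cf.\ \cite[Lemma~4]{BGHP}).

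Apply the duality for the enlarged process to $b_\bn(\text{new frequencies})(1-Z_t)^M$, and let $M\to\infty$. We obtain
\begin{equation}\label{eq:joint}
\E[b_\bn(X_t);T\le t]=\P(\text{the individuals $1,\dots,n$ have type counts }\bn,\ \tau\le t).
\end{equation}
In particular, $T$ has the law of $\tau$, which has finite mean by \eqref{eq:expmom}.

If $\Lambda((0,1])=0$, then no state is skipped. For every $m\ge n$, the time $\tau_m$ is thus independent of the types and has the law of $S_m$. So \eqref{eq:joint} equals $\P(S\le t)\pi b_\bn$, and the last paragraph of the proof of Lemma~\ref{lem:sst} shows that $T$ is a strong stationary time. From now on, let $\Lambda((0,1])>0$.

\subsection{The explosion time is not stationary}
We have $\cL(y_1-\nu_1)=-\theta(y_1-\nu_1)$ and $\cL(y_1-\nu_1)^2=\lambda_2y_1(1-y_1)-2\theta(y_1-\nu_1)^2$. Since $a_2\ne\theta$, there is a real $\zeta$ such that
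\[
\phi(y)=\frac{(y_1-\nu_1)^2}{\nu_1(1-\nu_1)}+\zeta(y_1-\nu_1)-\frac{\lambda_2}{a_2}
\]
satisfies $\cL\phi=-a_2\phi$. In particular, $\pi\phi=0$.

Let $I$ be the indicator that the individuals $1$ and $2$ have the same first mark, and put $\bar I=I-\lambda_2/a_2$, which has mean zero. The labels of the marks are independent of $(I,\tau)$. So \eqref{eq:joint} and the strong Markov property at $T$ give
\begin{equation}\label{eq:key}
\E[\bar I;\tau\le t]=\E[\phi(X_t);T\le t]=\E\big[e^{-a_2(t-T)}\phi(X_T);T\le t\big].
\end{equation}
Integrating over $t$, we find $\E[\phi(X_T)]=-a_2\operatorname{Cov}(I,\tau)$.

Let $\sigma$ be the first time at which the lines of $1$ and $2$ merge or one of them is marked. In the Poisson construction of the coalescent, the nature of this event is independent of $(\sigma,N_{\sigma-})$. It is a mark if $I=0$, and then $N_\sigma=N_{\sigma-}-1$. It is a merger if $I=1$, and then $N_\sigma=N_{\sigma-}-1-Y$. Here $Y$ is $\mathrm{Bin}(N_{\sigma-}-2,r)$-distributed, with $r$ drawn from $\Lambda/\lambda_2$.

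We have $N_{\sigma-}<\infty$ a.s.\ and $\P(N_{\sigma-}\ge3)>0$, so $Y>0$ with positive probability. Moreover, $n\mapsto\E[\tau_n]$ is strictly increasing, because $\tau_{n+1}\ge\tau_n$, with strict inequality on an event of positive probability. By the Markov property at $\sigma$, $\E[\tau\mid I=1]<\E[\tau\mid I=0]$. Consequently
\[
\bar\phi:=\E[\phi(X_T)]>0=\pi\phi,
\]
and $X_T$ does not have law $\pi$.

\subsection{The explosion time is not strong}
Suppose that $T$ and $X_T$ are independent. Taking Laplace transforms in \eqref{eq:key} gives
\begin{equation}\label{eq:laplace}
(u+a_2)\,\E[\bar Ie^{-u\tau}]=\bar\phi\,u\,\E[e^{-u\tau}],\qquad u>0 .
\end{equation}
Let $V$ be the event that $N$ visits $2$. For $t>0$, with positive probability $3\le N_t<\infty$. From such a state, $N$ can reach $3$ through marks, and then jump either to $2$ or, as $\lambda_{3,3}>0$, to $1$. Hence $0<\P(V)<1$.

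The state $1$ is always visited, so $\tau=\tau'+\ind VE_2/a_2+E_1/a_1$. Here $\tau'$ is as in \eqref{eq:expmom}, and $E_1,E_2$ are independent standard exponential variables, independent of $(\tau',\ind V,I)$. Put $U_u=e^{-u\tau'}(u+a_2-u\ind V)$. After integrating out $E_1$ and $E_2$, \eqref{eq:laplace} becomes
\[
(u+a_2)\,\E[\bar I\,U_u]=\bar\phi\,u\,\E[U_u].
\]
By \eqref{eq:expmom}, both sides are analytic for $\operatorname{Re}u>-a_3$. At $u=-a_2$ the left side vanishes, while the right side equals $-\bar\phi\,a_2^2\,\E[e^{a_2\tau'};V]\ne0$. This is a contradiction.

Finally, $\P(V)<1$ gives
\[
\E[T]=\sum_{n\ge1}\frac{\P(N\text{ visits }n)}{a_n}<\sum_{n\ge1}\frac1{a_n}=\lim_{d\to\infty}\E[S_d].
\]
The law of $T$ does not depend on $d$. So the last assertion of Theorem~\ref{thm:line} follows from Theorem~\ref{thm:explicit}(ii).\qed

\end{document}
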